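\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\title{The artificial compressibility limit on exterior domains:\\
a proof without Strichartz estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ue}{u^{\varepsilon}}
\newcommand{\pe}{p^{\varepsilon}}
\newcommand{\qe}{q^{\varepsilon}}
\newcommand{\Ue}{U^{\varepsilon}}
\newcommand{\Fe}{F^{\varepsilon}}
\newcommand{\Ze}{Z^{\varepsilon}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

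\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Donatelli and Marcati that the
artificial compressibility approximation on an exterior domain converges to a
Leray weak solution of the Navier Stokes equations. Local convergence of the
whole velocity field follows from a Fourier transform in time and the fact that
the Helmholtz equation has no nonzero square integrable solution. Global decay
of the gradient part then follows from the explicit evolution of one Gaussian
under the free wave equation. The obstacle need not be convex or non trapping,
and no boundary condition is imposed on the pressure. We also correct the
formula for the limit pressure.
\end{abstract}

\section{Introduction}

The subject of this paper is the approximation of a viscous incompressible flow
around a fixed body. The fluid fills an exterior domain $\Omega\subset\R^3$,
that is, a connected open set with smooth boundary and compact complement. With
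unit viscosity and no external force, the velocity $u$ and the pressure $p$
satisfy
\begin{equation}\label{NS}
\begin{cases}
\partial_t u+(u\cdot\nabla)u+\nabla p=\Delta u,\quad \dive u=0
   &\text{in }\Omega\times(0,T),\\
u|_{\partial\Omega}=0,\quad u(\cdot,0)=u_0 .
\end{cases}
\end{equation}
We use the notion of solution which goes back to Leray \cite{Ler}.

\begin{definition}\label{leray}
A divergence free field $u\in L^\infty(0,T;L^2(\Omega))\cap
L^2(0,T;H^1_0(\Omega))$, weakly continuous in time with values in $L^2(\Omega)$,
is a Leray weak solution of \eqref{NS} if
\begin{equation}\label{weakNS}
\int_0^T\!\!\int_\Omega\big(\nabla u:\nabla\varphi+(u\cdot\nabla)u\cdot\varphi
-u\cdot\partial_t\varphi\big)\,dxdt=\int_\Omega u_0\cdot\varphi(\cdot,0)\,dx
\end{equation}
for all divergence free $\varphi\in C_0^\infty(\Omega\times[0,T))$, and
\begin{equation}\label{en}
\frac12\int_\Omega|u(x,t)|^2dx+\int_0^t\!\!\int_\Omega|\nabla u|^2dxds
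\le\frac12\int_\Omega|u_0|^2dx\qquad\text{for all }t\in[0,T].
\end{equation}
\end{definition}

The artificial compressibility method of Chorin \cite{Ch} and Temam \cite{Tem}
relaxes the constraint $\dive u=0$ to $\e\partial_tp+\dive u=0$. The relaxed
system carries sound waves of speed $\e^{-1/2}$, whose oscillations obstruct the
strong convergence of the velocity. Donatelli and Marcati controlled these waves
by Strichartz estimates, first in $\R^3$ \cite{DM06} and then outside a strictly
convex obstacle \cite{DM10}. The argument of \cite{DM10} rests on the global
Strichartz estimates for the exterior Dirichlet problem \cite{SS,Bu,Me}. It
splits the pressure into two waves, prescribes boundary values for negative
powers of the Laplacian applied to the pressure, and needs a separate time
regularity estimate for the divergence free part of the velocity.

A softer way to damp acoustic waves is to use the absence of eigenvalues. This
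was done with defect measures by M\'etivier and Schochet \cite{MS} and Alazard
\cite{Al}, and with the RAGE theorem in, for instance, \cite{FKMN}. Donatelli
\cite[Section 7]{Don} used the absence of eigenvalues of the Neumann Laplacian
for the artificial compressibility method in an exterior domain. This mechanism
gives decay on bounded sets, while the theorem of \cite{DM10} asserts decay in
$L^r$ of the whole domain.

Our proof has two steps. The first reduces the absence of eigenvalues to one
inequality, Lemma \ref{key}, which is uniform in the frequency. Combined with the
Fourier transform in time, in the manner of J.~L.~Lions and Temam \cite{Tem}, it
gives compactness in time for the velocity and the rescaled pressure together.
No wave group, spectral calculus or defect measure on $\Omega$ is needed. In the
second step we cut the obstacle away. By the first step the resulting error tends
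to zero, and this is enough, because we follow the free wave only over time
intervals of length $O(\sqrt\e)$. Passing from local to global decay by a cutoff
is an idea taken from \cite{SS,Bu,Me}, and Lemma \ref{disp} is a discrete form of
the usual $TT^*$ argument, see \cite{KT}. The proof gives no rate of convergence;
a rate appears in the proof in \cite{DM10}, but not in its theorem.

The plan is the following. Section 2 fixes the notation and the classical tools.
Section 3 states the theorem and compares it with the statement in \cite{DM10}.
Section 4 lists the energy bounds, and Section 5 contains the two steps just
described. Strong convergence is deduced in Section 6, and the proof is completed
in Section 7.

\section{Notations and Preliminaries}

\subsection{Spaces and operators}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$,
and $L^a_tY$ for $L^a(0,T;Y)$. Constants $C$ do not depend on $\e$. Let $B_{R_0}$
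be a ball centred at the origin which contains the obstacle, and let
$\Omega_R=\Omega\cap B_R$ for $R>R_0$. We fix $\chi\in C^\infty(\R^3)$ with
$\chi=0$ near $\overline{B_{R_0}}$ and $\chi=1$ outside $B_{2R_0}$. Products with
$\chi$ are regarded as defined on $\R^3$. On $\R^3$ we set $|D|=\sqrt{-\Delta}$
and $W(s)=e^{-is|D|}$, and $\eta$ is the Gaussian with Fourier transform
$e^{-|\zeta|^2}$.

Let $Q$ be the orthogonal projection of $L^2(\Omega)^3$ onto the gradients, and
$P=I-Q$. The range $L^2_\sigma$ of $P$ is the closure of the divergence free test
fields. We have $\curl Qv=0$ and $\dive Qv=\dive v$. The following facts are
standard; see \cite[Chapter III]{Ga} for the Helmholtz decomposition and for (b).
\begin{itemize}
\item[(a)] If $v\in H^1_0(\Omega)^3$, then
$\|Qv\|_{H^1(\Omega)}\le C\|v\|_{H^1(\Omega)}$, by $H^2$ regularity for the
Neumann problem. If moreover $\dive v=0$, then $Qv=0$.
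\item[(b)] (Bogovski\u{\i}) There is a bounded linear map $\mathcal B$ from the
functions of mean zero in $L^2(\Omega_R)$ to $H^1_0(\Omega_R)^3$ with
$\dive\mathcal Bf=f$.
\end{itemize}

\subsection{Two classical lemmas}

We recall the short proofs.

\begin{lemma}[Rellich \cite{Re}]\label{rellich}
If $\omega>0$, $q\in L^2(\Omega)$ and $\Delta q+\omega^2q=0$ in $\Omega$, then
$q=0$.
\end{lemma}

\begin{proof}
For a spherical harmonic $Y$ of degree $\ell$, the function
$y(\rho)=\rho\int_{S^2}q(\rho\theta)Y(\theta)\,d\theta$ belongs to
$L^2(R_0,\infty)$ and solves $y''+(\omega^2-\ell(\ell+1)\rho^{-2})y=0$. A nonzero
solution of this equation is $\alpha e^{i\omega\rho}+\beta e^{-i\omega\rho}+o(1)$
at infinity with $(\alpha,\beta)\ne(0,0)$, and is not in $L^2$. Hence $q=0$
outside $B_{R_0}$. Since $q$ is analytic and $\Omega$ is connected, $q=0$.
\end{proof}

\begin{lemma}[P.-L.~Lions {\cite[Lemma I.1]{PLL}}]\label{lions}
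Let $f_n$ be bounded in $H^1(\R^3)$, and suppose that $f_n(\cdot+y_n)\wto0$ for
every sequence $y_n\in\R^3$. Then $f_n\to0$ in $L^r(\R^3)$ for $2<r<6$.
\end{lemma}

\begin{proof}
By the compact Sobolev embedding, $\|f_n\|_{L^2(I)}\to0$ uniformly over unit cubes
$I$. Summing $\int_I|f_n|^{10/3}\le C\|f_n\|_{L^2(I)}^{4/3}\|f_n\|^2_{H^1(I)}$ over
a tiling gives the case $r=10/3$. The other cases follow by interpolation with
$L^2$ or $L^6$.
\end{proof}

\section{Approximating system and main result}

The approximating system in $\Omega\times(0,T)$ is
\begin{equation}\label{AC}
\begin{cases}
\partial_t\ue+\nabla\pe=\Fe:=\Delta\ue-(\ue\cdot\nabla)\ue-\frac12(\dive\ue)\ue,\\
\e\partial_t\pe+\dive\ue=0,\qquad \ue|_{\partial\Omega}=0,
\end{cases}
\end{equation}
and its initial data are assumed to satisfy
\begin{equation}\label{ID}\tag{\bf ID}
\ue_0\to u_0,\qquad \sqrt\e\,\pe_0\to0\qquad\text{strongly in }L^2(\Omega).
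\end{equation}
A weak solution is a pair $\ue\in L^\infty_tL^2\cap L^2_tH^1_0$,
$\pe\in L^\infty_tL^2$ which solves \eqref{AC} in the sense of distributions, is
weakly continuous in $L^2$ with initial value $(\ue_0,\pe_0)$, and satisfies
\begin{equation}\label{enAC}
\|\ue(t)\|^2+\e\|\pe(t)\|^2+2\int_0^t\|\nabla\ue\|^2ds
\le\|\ue_0\|^2+\e\|\pe_0\|^2,\qquad t\in[0,T].
\end{equation}
In \cite{DM10} this energy balance is used in the form of an equality.

\begin{theorem}\label{main}
Let $(\ue,\pe)$, $\e\to0$, be a sequence of weak solutions of \eqref{AC}
satisfying \eqref{ID}. After extraction of a subsequence, the following hold.
\begin{itemize}
\item[\bf(i)] There is $u\in L^\infty_tL^2\cap L^2_tH^1_0$ such that $\ue\wto u$
weakly in $L^2(0,T;H^1_0(\Omega))$.
\item[\bf(ii)] $Q\ue\to0$ strongly in $L^2(0,T;L^r(\Omega))$ for every $r\in(2,6)$.
\item[\bf(iii)] $P\ue\to Pu=u$ strongly in $L^2(0,T;L^2(\Omega_R))$ for every $R$.
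\item[\bf(iv)] $\pe$ converges in $\mathcal D'(\Omega\times(0,T))$ to a
distribution $p$, which satisfies $\nabla p=\Delta u-(u\cdot\nabla)u-\partial_tu$
and
\begin{equation}\label{poisson}
-\Delta p=\dive((u\cdot\nabla)u)=\tr((Du)^2).
\end{equation}
\item[\bf(v)] $u$ is a Leray weak solution of \eqref{NS}.
\item[\bf(vi)] In particular, \eqref{en} holds for every $t\in[0,T]$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{DM10} the obstacle is strictly convex, $r\in[4,6)$, and the pressure is
subject to an additional boundary condition, called (BC2). We need none of these
restrictions. Nor do we assume $Qu_0=0$. In general \eqref{weakNS} gives
$u(0)=Pu_0$, which is $u_0$ for admissible Navier Stokes data. The passage to a
subsequence, implicit in \cite{DM10}, reflects the lack of a uniqueness theorem.
\end{remark}

\begin{remark}\label{remp}
Item (iv) is written in \cite{DM10} as $p=\Delta^{-1}\dive((u\cdot\nabla)u)$,
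without specifying $\Delta^{-1}$. It has to be understood as the Poisson equation
\eqref{poisson}. The sign in \cite{DM10} corresponds to writing $\nabla p$ on the
other side of the momentum equation than in \eqref{AC}. Moreover $\Delta^{-1}$
cannot be the inverse with homogeneous Neumann condition, as it is in the proof in
\cite{DM10}. That choice omits the harmonic pressure produced by viscosity at the
wall, the Stokes pressure of \cite{LLP}. Remark \ref{counter} gives a
counterexample.
\end{remark}

\section{Energy estimates}

Put $\qe=\sqrt\e\,\pe$ and $\Ue=(\ue,\qe)$, and introduce the spaces
\[
X=H^1_0(\Omega)^3\times L^2(\Omega)\ \subset\ H=L^2(\Omega)^3\times L^2(\Omega)
\ \subset\ X'=H^{-1}(\Omega)^3\times L^2(\Omega).
\]
The acoustic operator $A(v,q)=(\nabla q,\dive v)$ is bounded from $X$ to $X'$, and
\eqref{AC} reads
\begin{equation}\label{sys}
\partial_t\Ue+\e^{-1/2}A\Ue=(\Fe,0).
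\end{equation}
The $L^{6/5}$ norm of the quadratic part of $\Fe$ is at most
$C\|\ue\|_{L^3}\|\nabla\ue\|\le C\|\ue\|^{1/2}\|\nabla\ue\|^{3/2}$, and
$L^{6/5}\subset H^{-1}$. So \eqref{enAC} and \eqref{ID} give
\begin{equation}\label{bounds}
\sup_{0\le t\le T}\|\Ue(t)\|_H+\|\Ue\|_{L^2_tX}+\|\Fe\|_{L^{4/3}_tH^{-1}}\le C .
\end{equation}
Along a subsequence, $\Ue\wto U=(u,q)$ weakly in $L^2_tX$, with $U\in L^\infty_tH$.
Multiplying \eqref{sys} by $\sqrt\e$ and letting $\e\to0$, we find $AU=0$. Since
$\Omega$ is connected and has infinite measure, this means
\begin{equation}\label{limit}
q=0,\qquad \dive u=0,\qquad\text{and hence}\quad Qu=0 .
\end{equation}

\section{Acoustic waves}

Functions in this section may take complex values.

\subsection{Compactness in time}

\begin{lemma}\label{key}
For every $\Phi\in H$ and $\delta>0$ there is a constant $C_{\delta,\Phi}$ such
that
\[
|(V,\Phi)|\le\delta\|V\|_X+C_{\delta,\Phi}\|V-i\lambda AV\|_{X'}
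\qquad\text{for all }V\in X\text{ and all }\lambda\in\R .
\]
\end{lemma}

\begin{proof}
Otherwise there are $\lambda_n\in\R$ and $V_n=(v_n,q_n)$ with
\[
\|V_n\|_X=1,\qquad |(V_n,\Phi)|\ge\delta,\qquad
V_n-i\lambda_nAV_n\to0\ \text{ in }X'.
\]
We may assume that $V_n\wto V=(v,q)\neq0$ in $X$ and that
$\lambda_n\to\lambda\in[-\infty,\infty]$.

If $\lambda$ is finite, then $v=i\lambda\nabla q$ and $q=i\lambda\dive v$, so
$q+\lambda^2\Delta q=0$. Thus $q=0$, trivially if $\lambda=0$ and by Lemma
\ref{rellich} otherwise. Then $v=0$ as well.

If $\lambda$ is infinite, division by $\lambda_n$ gives $AV=0$, so $q=0$ and
$\dive v=0$. Taking the curl of $v_n-i\lambda_n\nabla q_n\to0$ gives $\curl v=0$.
As $v\in H^1_0$, we have $\|\nabla v\|^2=\|\dive v\|^2+\|\curl v\|^2=0$, so $v=0$.

Both cases contradict $V\ne0$.
\end{proof}

\begin{proposition}\label{ae}
Along a subsequence, for almost every $t$,
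\begin{equation}\label{aeconv}
\ue(t)\wto u(t),\qquad \qe(t)\wto0\qquad\text{weakly in }L^2(\Omega).
\end{equation}
\end{proposition}

\begin{proof}
For $f$ defined on $(0,T)$ let $\hat f(\xi)=\int_0^Te^{-it\xi}f(t)\,dt$. From
\eqref{sys},
\[
i\xi\,\widehat{\Ue}+\e^{-1/2}A\widehat{\Ue}
=\Ue(0)-e^{-iT\xi}\Ue(T)+(\widehat{\Fe},0),
\]
and by \eqref{bounds} the right side is bounded in $X'$ uniformly in $\xi$ and
$\e$. Fix $\Phi\in H$ and let $g^\e=(\Ue,\Phi)$, $g=(U,\Phi)$. We divide by $i\xi$
and apply Lemma \ref{key} with $\lambda=1/(\sqrt\e\,\xi)$. This gives
\[
|\widehat{g^\e}(\xi)|\le\delta\|\widehat{\Ue}(\xi)\|_X+C\,C_{\delta,\Phi}/|\xi| .
\]
By Plancherel's theorem and \eqref{bounds},
\[
\int_{|\xi|>M}|\widehat{g^\e}|^2d\xi\le C\delta^2+C\,C^2_{\delta,\Phi}/M ,
\]
which is small uniformly in $\e$ if we take first $\delta$ small and then $M$
large. On $[-M,M]$ the functions $\widehat{g^\e}$ are uniformly bounded, and they
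converge pointwise to $\hat g$ because $\Ue\wto U$. Hence $g^\e\to g$ in
$L^2(0,T)$. A diagonal subsequence converges almost everywhere for all $\Phi$ in a
countable dense subset of $H$. Since $\Ue(t)$ is bounded in $H$, \eqref{aeconv}
follows.
\end{proof}

\subsection{Dispersion away from the obstacle}

\begin{lemma}\label{disp}
For $f\in L^2(\R^3)$ and $n\ge2$,
\[
\sum_{j=1}^n\|\eta*W(j)f\|_{L^\infty}\le C\sqrt{n\log n}\;\|f\| .
\]
\end{lemma}

\begin{proof}
Let $\sigma(y)=\sin y/y$. Fourier inversion in polar coordinates gives
\[
W(s)(\eta*\eta)(x)=\frac1{2\pi^2}\int_0^\infty
e^{-is\rho}\,\sigma(\rho|x|)\,\rho^2e^{-2\rho^2}d\rho .
\]
Since $|\sigma(y)|\le1$ and $|y\sigma'(y)|\le2$, one integration by parts bounds
this by $C/(1+|s|)$, uniformly in $x$. Take any points $x_1,\dots,x_n$ and set
$\phi_j=W(-j)\eta(\cdot-x_j)$. Then $(\eta*W(j)f)(x_j)=(f,\phi_j)$ and
\[
|(\phi_j,\phi_k)|=|W(k-j)(\eta*\eta)(x_k-x_j)|\le C/(1+|j-k|).
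\]
For suitable $c_j$ of modulus one,
\[
\sum_j|(f,\phi_j)|=\Big(f,\sum_jc_j\phi_j\Big)
\le\|f\|\Big(\sum_{j,k}|(\phi_j,\phi_k)|\Big)^{1/2}
\le C\sqrt{n\log n}\;\|f\| .\qedhere
\]
\end{proof}

\begin{proposition}\label{far}
Along a further subsequence, for almost every $t$,
\begin{equation}\label{farconv}
\|\eta*\eta*(\chi\dive\ue(t))\|_{L^\infty(\R^3)}\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $h=\sqrt\e$ and
\[
\Ze=\eta*\big(\chi\dive\ue+i|D|(\chi\qe)\big).
\]
Convolution with $\eta$ maps $H^{-2}(\R^3)$ into every Sobolev space $H^k(\R^3)$.
So $\Ze$ is bounded in $L^\infty_tL^2(\R^3)$, and $\eta*(\chi\dive\Fe)$ is bounded
in $L^1_tL^2(\R^3)$. By \eqref{sys} we have $h\partial_t\qe=-\dive\ue$ and
$h\partial_t\dive\ue=-\Delta\qe+h\dive\Fe$ in $\Omega$. Therefore
\begin{equation}\label{wave}
h\partial_t\Ze+i|D|\Ze=b^\e:=
\eta*\big(2\dive(\qe\nabla\chi)-\qe\Delta\chi\big)+h\,\eta*(\chi\dive\Fe).
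\end{equation}
As $\nabla\chi$ has compact support, the first term of $b^\e$ is the image of
$\qe$ under a fixed integral operator with square integrable kernel. This operator
is compact, so \eqref{aeconv} and dominated convergence give $b^\e\to0$ in
$L^1_tL^2$.

Fix $n\ge2$. By Duhamel's formula, for $0<t<T-nh$ and $1\le j\le n$,
\[
\|\Ze(t+jh)-W(j)\Ze(t)\|\le\frac1h\int_t^{t+nh}\|b^\e(s)\|\,ds .
\]
The function $z^\e(t)=\|\eta*\Ze(t)\|_{L^\infty}$ is bounded uniformly in $\e$, and
Lemma \ref{disp} yields
\[
\frac1n\sum_{j=1}^nz^\e(t+jh)\le C\sqrt{\frac{\log n}{n}}
+\frac Ch\int_t^{t+nh}\|b^\e(s)\|\,ds .
\]
Integrate over $0<t<T-nh$. Each $z^\e(t+jh)$ has integral at least
$\int_0^Tz^\e\,dt-Cnh$, so
\[
\int_0^Tz^\e\,dt\le C\sqrt{\frac{\log n}{n}}+Cn\big(\|b^\e\|_{L^1_tL^2}+h\big).
\]
Letting $\e\to0$ and then $n\to\infty$, we get $z^\e\to0$ in $L^1(0,T)$, hence
almost everywhere along a subsequence. The function in \eqref{farconv} is the real
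part of $\eta*\Ze(t)$.
\end{proof}

\section{Strong convergence}

\begin{proposition}\label{strong}
For $R>R_0$ and $2<r<6$, the function
\[
m^\e(t)=\|\ue(t)-u(t)\|_{L^2(\Omega_R)}+\|Q\ue(t)\|_{L^r(\Omega)}
\]
tends to zero in $L^2(0,T)$.
\end{proposition}

\begin{proof}
By (a), \eqref{bounds} and interpolation between $L^2$ and $L^6$, we have
$m^\e\le C(1+\|\nabla\ue\|^\theta)$ with $\theta=\frac32-\frac3r<1$. Thus, for
$M\ge1$, the times at which $\|\nabla\ue(t)\|>M$ contribute at most
$CM^{2\theta-2}$ to $\int_0^T(m^\e)^2dt$. At the other times $m^\e$ is bounded. By
dominated convergence it is enough to show, for almost every $t$, that
$m^\e(t)\to0$ along every subsequence on which $\|\nabla\ue(t)\|\le M$.

Fix such a subsequence, at a time $t$ where \eqref{limit}, \eqref{aeconv} and
\eqref{farconv} hold, and drop $t$ from the notation. The fields $\ue$ and
$w^\e=Q\ue$ are bounded in $H^1(\Omega)$, and converge weakly to $u$ and to $Qu=0$.
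By the compact Sobolev embedding they converge strongly in $L^2$ and in $L^r$ on
bounded subsets of $\Omega$. It remains to prove that $f^\e=\chi w^\e$, which is
bounded in $H^1(\R^3)$, tends to zero in $L^r(\R^3)$. We have
\[
\curl f^\e=\nabla\chi\times w^\e,\qquad
\dive f^\e=\chi\dive\ue+\nabla\chi\cdot w^\e ,
\]
and the terms containing $\nabla\chi$ tend to zero in $L^2$. Together with
\eqref{farconv}, this shows that any weak limit point $f\in H^1(\R^3)$ of any
sequence of translates $f^\e(\cdot+y_\e)$ satisfies $\curl f=0$ and
$\eta*\eta*\dive f=0$. The Fourier transform of $\eta$ has no zeros, so
$\dive f=0$, and hence $f=0$. Lemma \ref{lions} now gives $f^\e\to0$ in $L^r$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{itemize}
\item[\bf(i)] This was obtained in Section 4.

\item[\bf(ii)] This is contained in Proposition \ref{strong}.

\item[\bf(iii)] Write $P\ue-u=(\ue-u)-Q\ue$, and use Proposition \ref{strong} and
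\eqref{limit}.

\item[\bf(iv)] Since $\ue\to u$ strongly in $L^2_tL^2(\Omega_R)$ and
$\nabla\ue\wto\nabla u$ weakly in $L^2$, we have
$\Fe\to F:=\Delta u-(u\cdot\nabla)u$ in the sense of distributions. By
\eqref{bounds} the convergence is also weak in $L^{4/3}_tH^{-1}$. Testing the first
equation of \eqref{AC} with $\varphi\in C^1([0,T];H^1_0(\Omega)^3)$ such that
$\varphi(T)=0$, we obtain
\begin{equation}\label{test}
\lim_{\e\to0}\int_0^T(\pe,\dive\varphi)\,dt
=-\int_0^T\big((u,\partial_t\varphi)+\langle F,\varphi\rangle\big)dt
-(u_0,\varphi(0)).
\end{equation}
Every $\psi\in C_0^\infty(\Omega\times(0,T))$ is the divergence of such a
$\varphi$. Indeed, the field $\varphi_0=\chi x/(4\pi|x|^3)$ belongs to
$H^1_0(\Omega)^3$, and $\dive\varphi_0$ has compact support and integral $1$. So,
using (b) with $R$ large, we can take
\[
\varphi=\mu\varphi_0+\mathcal B(\psi-\mu\dive\varphi_0),\qquad
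\mu(t)=\int_\Omega\psi(x,t)\,dx .
\]
Thus $\iint\pe\psi$ converges for every $\psi$, that is, $\pe$ converges to a
distribution $p$. Passing to the limit in \eqref{AC} gives
$\nabla p=F-\partial_tu$. Its divergence is \eqref{poisson}, because $\dive u=0$.

\item[\bf(v)] For divergence free $\varphi$, \eqref{test} is \eqref{weakNS}. It
shows that $t\mapsto(u(t),\phi)$ agrees almost everywhere with a continuous
function, with initial value $(u_0,\phi)$, for each divergence free test field
$\phi$. As $u\in L^\infty_tL^2_\sigma$, it has a representative which is weakly
continuous on $[0,T]$, and $u(0)=Pu_0$. The boundary condition is part of (i), and
the energy inequality is proved next.

\item[\bf(vi)] At the times where \eqref{aeconv} holds, \eqref{en} follows from
\eqref{enAC}, \eqref{ID} and weak lower semicontinuity of the norms. These times
are dense, so weak continuity of $u$ extends \eqref{en} to all $t\in[0,T]$.\qed
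\end{itemize}

\begin{remark}\label{counter}
We justify the last claim of Remark \ref{remp}; it plays no part in the proof
above. The homogeneous Neumann condition would mean
$\nabla p=\pm Q((u\cdot\nabla)u)$, where $Q:L^{6/5}\to H^{-1}$ is defined by duality
from (a). Let $\Omega=\{|x|>1\}$ and $a=\curl(g(|x|)\,e_3\times x)$, where
$g\in C_0^\infty(\R)$ and $g(1)=g'(1)=0\ne g''(1)$. Then
$a\in H^2\cap H^1_0\cap L^2_\sigma$ and $x\cdot a=2g(|x|)x_3$. On $\partial\Omega$
we get $x\cdot\Delta a=\Delta(x\cdot a)=2g''(1)x_3$. So $\Delta a$ is not tangent to
the boundary, and $\Delta a\notin L^2_\sigma$.

Suppose that the formula held for Leray solutions $u_\delta$ with data $\delta a$,
along a sequence $\delta\to0$. By \eqref{en}, $v_\delta=u_\delta/\delta$ is bounded
in $L^\infty_tL^2_\sigma\cap L^2_tH^1_0$, and
\[
\partial_tv_\delta-\Delta v_\delta=-\delta(I\pm Q)((v_\delta\cdot\nabla)v_\delta)
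\to0\quad\text{in }L^{4/3}_tH^{-1}.
\]
A weak limit $v$ then solves the Dirichlet heat equation with datum $a$ and takes
values in $L^2_\sigma$. Hence $\Delta a=\lim_{t\to0}(v(t)-a)/t\in L^2_\sigma$, a
contradiction. So for small $\delta$ the formula fails for every Leray solution
with datum $\delta a$, however it is approximated.
\end{remark}

\end{document}
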